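\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cd}{cd}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\s}{{\mathfrak s}}
\renewcommand{\t}{{\mathfrak t}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\eps}{\epsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\kap}{\varkappa}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

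\begin{document}

\title[Bockstein sequences and reduction of coefficients]
{Bockstein sequences without a background functor and reduction of
coefficients in Artin--Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce an exact category modulo an arbitrary nonzero-dividing element
of its graded center and obtain the Bockstein long exact sequences, with
no background functor required. We prove the two conjectures that conclude
Positselski's paper \emph{Categorical Bockstein sequences}, under weaker
assumptions than conjectured. It follows that, over any field, the silly
filtration conjecture for Artin--Tate motives with coefficients $\Z/l^r$
does not depend on~$r$. We establish that conjecture for the category of
all Artin--Tate motives over a field of virtual cohomological dimension
at most two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

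This paper concerns the following problem. Let $\F$ be an exact category
with a twist functor and let $\s$ be an element of its graded center. For
instance, $\F$ may be a category of representations on which $\s$ acts as
multiplication by a prime power~$l^r$. Is there an exact category in which
$\s$ vanishes, and whose Ext groups are tied to those of $\F$ by
a Bockstein long exact sequence?

Positselski~\cite{PB}, generalizing \cite[Section~4]{PA}, built such
a category out of matrix factorizations. He assumed that $\s$ is
nonzero-dividing and that a \emph{background functor} is given. This is
an exact-conservative functor annihilating precisely the morphisms
divisible by~$\s$. Its existence is a kind of completeness condition, and
fails already for integral representations of a finite group. His third
Bockstein sequence, relating the reductions modulo $\s$, $\t$, and $\s\t$,
needed a further assumption: the functors between the reduced categories
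were postulated rather than constructed.

In Section~\ref{sec-reduction} we remove both assumptions
(Theorems~\ref{thm-reduction} and~\ref{thm-third}). The remaining
condition, that $\s$ be nonzero-dividing, is necessary. The categories
of~\cite{PB} embed into ours with the same Ext groups.

The construction in~\cite{PB} was devised for an application to motives,
which was left there in the form of two conjectures. Let $k$ be a complete
Noetherian local ring, and let $\F_k$ be the exact category of filtered
representations of a profinite group over $k$ with twisted permutational
successive quotients. The \emph{main hypothesis} says that the Ext groups
in $\F_k$ are the truncated cohomology groups prescribed by
the Beilinson--Lichtenbaum formulas. For a nonzero-dividing $s\in k$,
there is a comparison functor $\kap$ from the abstract reduction $\F_k/s$
to the concrete category $\F_{k/s}$. Assume that diagonal cohomology classes
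of all degrees lift from $k/s$ to~$k$. Then \cite[Theorem~3.15]{PB} shows
that the main hypothesis over $k$ implies the main hypothesis over $k/s$
and makes $\kap$ an equivalence.

For applications one needs the opposite direction, starting from
the residue field. When $k$ is a discrete valuation ring with
a uniformizer~$l$, Conjectures~3.16 and~3.17 of~\cite{PB} predict, under
the lifting assumption in all degrees, that the main hypothesis modulo~$l$
makes all the functors $\F_k/l^r\to\F_{k/l^r}$ equivalences and implies
the main hypothesis modulo every~$l^r$.

We prove both conjectures (Corollary~\ref{cor-conjectures}). More generally,
we prove the converse of \cite[Theorem~3.15]{PB} for every $k$ and~$s$
(Theorem~\ref{thm-main}). Lifting has to be assumed in degree one only,
and for the first conjecture the main hypothesis is needed only in low
degrees. We also give a necessary and sufficient condition for $\kap$ to
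be an equivalence (Theorem~\ref{thm-comparison}). Examples show that
neither of the two hypotheses of the conjectures can be omitted.

The obstacle to a direct induction on $r$ is that Bockstein sequences for
the categories $\F_{k/l^r}$ are not available in advance. We therefore
replace Ext by an explicit cohomological functor, obtained from the cochain
complex by Deligne's d\'ecalage~\cite[1.3.3]{De}, for which they are
available. The main hypothesis becomes a vanishing statement for this
functor, and vanishing lifts from $k/s$ to $k$ by Nakayama's lemma.

For an absolute Galois group, the main hypothesis is the silly filtration
conjecture \cite[Conjecture~9.2]{PA}. Its reduction from $\Z/l^r$ to
$\Z/l$ was known when the field contains a primitive root of unity of
order~$l^r$ \cite[Subsections~7.3 and~9.5]{PA}. We obtain it for all fields
of characteristic different from~$l$. Finally, we prove the conjecture
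itself for the category of all Artin--Tate motives over any field of
virtual cohomological dimension at most two, including all local and global
fields (Theorem~\ref{thm-dimension-two}). The closest earlier unconditional
results that we know concern Tate motives and cyclic extensions of prime
degree over local and global fields \cite[Subsection~9.8]{PA}, \cite{PN},
and real closed fields (see~\cite{BG}). We do \emph{not} prove
the conjecture modulo~$l$ for arbitrary fields. That statement contains
the Koszulity conjecture for Milnor K-theory and, to our knowledge, is
still open (cf.~\cite{SS}).

\setcounter{section}{-1}
\section{Preliminaries}

\setcounter{subsection}{-1}
\subsection{Notation and terminology}
We use the terminology of~\cite{PB}, including its convention on
universes. Numbered references are to the revised version of that paper.
An element of the graded center of $\F$ is a natural transformation
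$\s\colon\Id\to(1)$ commuting with the twist. It is
\emph{nonzero-dividing} if all the morphisms $\s_X$ are monic. Since
$\s_Yf=f(1)\s_X$ for $f\colon X\to Y$, this is the same as all of them
being epic.

Three conditions on an exact functor $\eta\colon\F\to\G$ will be used.
\begin{itemize}
\item[(i$'$)] For every admissible epimorphism $T\to\eta(X)$, there is
an admissible epimorphism $X'\to X$ whose image under $\eta$ lifts to~$T$.
\item[(ii$'$)] For every morphism $\eta(X)\to\eta(Y)$, there is
an admissible epimorphism $X'\to X$ such that the composition
$\eta(X')\to\eta(Y)$ comes from~$\F$.
\item[($*'$)] Every object of $\G$ is an admissible quotient of
some~$\eta(X)$.
\end{itemize}

\subsection{Comparison of Ext groups}
Call an exact functor an \emph{Ext-embedding} if it induces isomorphisms
on $\Ext^n$ for all $n\ge0$. It then identifies its source with a full
subcategory closed under extensions, with the induced exact structure.

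\begin{lem}[{\cite[Corollary~0.6]{PB}}]\label{lem-embedding}
Let $\eta\colon\F\to\G'$ and $\iota\colon\G'\to\G''$ be exact functors.
Assume that $\eta$ satisfies~\textup{($*'$)}, that $\iota\eta$
satisfies~\textup{(i$'$)}, and that $\iota$ is bijective on the groups
$\Hom(\eta(X),W)$ for $X\in\F$, $W\in\G'$. Then $\iota$ is
an Ext-embedding. In particular, every fully faithful exact functor
satisfying~\textup{(i$'$)} is an Ext-embedding. \qed
\end{lem}

A functor $h$ on $\F$ is \emph{effaceable} if each element of $h(M)$ is
killed by some admissible monomorphism $M\to M'$. The Yoneda groups
$\Ext^n_\F(X,-)$, $n\ge1$, are effaceable. The usual dimension shifting
gives the following standard fact.

\begin{lem}\label{lem-delta}
Let $(h^n)_{n\ge0}$ be a cohomological $\delta$-functor on $\F$. Any
morphism $\theta^0\colon\Hom_\F(X,-)\to h^0$ extends uniquely to a morphism
of $\delta$-functors $\theta^n\colon\Ext^n_\F(X,-)\to h^n$. If $\theta^0$
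is an isomorphism and $h^1,\dots,h^N$ are effaceable, where $N\ge0$, then
$\theta^n$ is bijective for $n\le N$ and injective for $n=N+1$. \qed
\end{lem}

\subsection{The abelian envelope}
Let $\B$ be the category of left exact additive contravariant functors
from $\F$ to abelian groups. By the Gabriel--Quillen theorem
\cite[A.7]{TT}, \cite[Appendix~A]{Bu}, $\B$ is a Grothendieck abelian
category. The Yoneda functor identifies $\F$ with a full subcategory of
$\B$ closed under extensions, with the induced exact structure. Kernels in
$\B$ are computed objectwise, and a morphism $B\to B'$ is epic if and only
if
\begin{itemize}
\item[(L)] every morphism $X\to B'$ with $X\in\F$ lifts to $B$ after
composition with a suitable admissible epimorphism $X'\to X$ in~$\F$.
\end{itemize}
So $\F\to\B$ is an Ext-embedding by Lemma~\ref{lem-embedding}. Also,
a complex in $\B$ is exact at a given term if $\Hom(X,-)$ takes it to
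a complex exact at that term for all $X\in\F$.

The twist and the graded center extend to $\B$ by the rules
$B(1)(X)=B(X(-1))$ and $(\s_B)_X=B(\s_{X(-1)})$. We write $\s B$ for
the image of $B(-1)\to B$ and ${}_\s B$ for the kernel of $B\to B(1)$.
The objects annihilated by $\s$ form an abelian subcategory
$\B_\s\subset\B$.

\section{The Reduction Construction}\label{sec-reduction}

\subsection{Posing the problem}
Let $\F$ be an exact category with a twist functor and $\s$
a nonzero-dividing element of its graded center. If a background functor
$\pi$ is given, we denote by $\G^\pi_\s$ the reduced category
of~\cite[Section~2]{PB}. Our first goal is the following result.

\begin{thm}\label{thm-reduction}
There exist an exact category $\G_\s$ with a twist functor and an exact
functor $\gamma=\gamma_\s\colon\F\to\G_\s$, commuting with the twists and
annihilating precisely the morphisms divisible by~$\s$, with
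the following properties.

\textup{(a)} For all $X$, $Y\in\F$ there is a natural long exact sequence
\begin{multline*}
0\to\Hom_\F(X,Y(-1))\to\dotsb\to\Ext^n_\F(X,Y(-1))
\xrightarrow{\ \s\ }\Ext^n_\F(X,Y)\\
\xrightarrow{\ \gamma\ }\Ext^n_{\G_\s}(\gamma X,\gamma Y)
\xrightarrow{\ \partial\ }\Ext^{n+1}_\F(X,Y(-1))\to\dotsb
\end{multline*}
One has $\partial(\gamma(a)z\gamma(b))=(-1)^i\,a(-1)\,\partial(z)\,b$ for
Ext classes $a$ and $b$ in $\F$, where $i$ is the degree of~$a$.

\textup{(b)} For every background functor $\pi$ there is an Ext-embedding
$\G^\pi_\s\to\G_\s$ compatible with the reduction functors.
\end{thm}

The sequence begins with an injection, so it cannot exist unless $\s$ is
nonzero-dividing.

\begin{ex}
Let $\F$ be the category of representations of a finite group in finitely
generated free abelian groups, and let $\s$ be multiplication by
a prime~$l$. A background functor would take multiplication by $1+l$ to
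the identity. Being conservative, it would force $1+l$ to be invertible
in~$\F$. Hence there is no background functor, while
Theorem~\ref{thm-reduction} applies.
\end{ex}

\subsection{The reduced category}\label{ss-reduced}
Following Eisenbud~\cite{Ei}, we pass from a matrix factorization to its
cokernel (see~\cite{FS} for a categorical treatment of cokernel functors).
The cokernels will be taken in~$\B$. A \emph{presentation} of $T\in\B$ is
an epimorphism $U\to T$ whose source and kernel belong to~$\F$.

\begin{lem}\label{lem-presentations}
Let $U\to T$ be a presentation.

\textup{(a)} For any morphism $U'\to T$ with $U'\in\F$, the morphism
$U\oplus U'\to T$ is a presentation.

\textup{(b)} For any epimorphism $B\to T$, some presentation of $T$ lifts
to~$B$.

\textup{(c)} The objects having a presentation are closed under extensions
in~$\B$.
\end{lem}

\begin{proof}
Let $V$ be the kernel of $U\to T$. In~(a), the new kernel is an extension
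of $U'$ by~$V$. In~(b), compose with an admissible epimorphism $U'\to U$
provided by~(L); the new kernel is an extension of $V$ by
$\ker(U'\to U)$. In~(c), let $0\to T'\to T\to T''\to0$ be exact. Choose
a presentation $U'\to T'$ and, by~(b), a presentation $U''\to T''$ lifting
to~$T$. Then $U'\oplus U''\to T$ is epic, and its kernel is an extension
of the two kernels.
\end{proof}

Define $\G_\s\subset\B_\s$ as the full subcategory of objects having
a presentation. It is closed under extensions in $\B_\s$, so it is an exact
category. Put $\gamma X=X/\s X$. Since $\s$ is monic on the objects
of~$\F$, we have exact sequences
\begin{equation}\label{eq-basic}
0\to X(-1)\xrightarrow{\ \s\ }X\xrightarrow{\ p_X\ }\gamma X\to0.
\end{equation}
Thus $\gamma X\in\G_\s$, the functor $\gamma$ is exact by the snake lemma,
and $\gamma(f)=0$ if and only if $f$ is divisible by~$\s$. By~(L),
the functor $\gamma\colon\F\to\B_\s$ satisfies~(i$'$).

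If $U\to T$ is a presentation of $T\in\G_\s$ with kernel~$V$, then
$\gamma U\to T$ has the kernel $V/\s U$, which belongs to~$\G_\s$. So
$\gamma U\to T$ is an admissible epimorphism. By
Lemma~\ref{lem-presentations}(b), the inclusion $\G_\s\to\B_\s$ therefore
satisfies~(i$'$), and it is an Ext-embedding.

\subsection{The first Bockstein sequence}\label{ss-first}
The next lemma is a form of Rees' change of rings isomorphism.

\begin{lem}\label{lem-rees}
For $X\in\F$ and $B\in\B_\s$, the map $z\mapsto zp_X$ is an isomorphism
$\Ext^n_{\B_\s}(\gamma X,B)\to\Ext^n_\B(X,B)$.
\end{lem}

\begin{proof}
This is a morphism of $\delta$-functors of $B$, bijective in degree~$0$.
Every $B$ embeds into ${}_\s Q$ for some injective $Q\in\B$. By
Lemma~\ref{lem-delta}, it suffices to show that
$\Ext^n_\B(X,{}_\s Q)=0$ for $n>0$. For every $X\in\F$, the map
$\Hom(X,Q)\to\Hom(X,Q(1))$ is surjective, being restriction along
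the monomorphism $X(-1)\to X$. Hence $Q\to Q(1)$ is an injective
resolution of~${}_\s Q$, and the vanishing follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}(a)]
Apply $\Ext^*_\B(X,-)$ to the sequence~\eqref{eq-basic} for~$Y$, and use
Lemma~\ref{lem-rees} and the two Ext-embeddings. Since $p$ is a morphism
of exact functors $\F\to\B$, we have $p_Yb=\gamma(b)p_X$ for every class
$b\in\Ext^*_\F(X,Y)$. This identifies the second map with~$\gamma$.
The boundary map is $\partial(z)=e_Yzp_X$, where $e_Y$ is the class
of~\eqref{eq-basic}. For $a\in\Ext^1_\F(Y,V)$, the $3\times3$ lemma
\cite[Lemma~0.3]{PB} gives $e_V\gamma(a)=-a(-1)e_Y$. Since higher classes
are products of classes of degree one, the formula for $\partial$ follows.
\end{proof}

\subsection{Comparison with matrix factorizations}
Let $\pi\colon\F\to\E$ be a background functor. We recall the following
from \cite[Subsections~2.3--2.5]{PB}. An object $(U,V)$ of $\G^\pi_\s$ is
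a pair of morphisms $a\colon V(-1)\to U$ and $b\colon U\to V$, with both
compositions equal to~$\s$, which $\pi$ takes to an exact periodic
complex. Morphisms are fractions of morphisms of such diagrams. The functor
$\eps(U,V)=\im\pi(b)$ is faithful and exact-conservative. The reduction
functor $\gamma^\pi$ satisfies $\eps\gamma^\pi=\pi$ and the conditions
(i$'$), (ii$'$), ($*'$).

\begin{proof}[Proof of Theorem~\ref{thm-reduction}(b)]
For $T\in\G^\pi_\s$ put $\Lambda T=\Hom(\gamma^\pi(-),T)\in\B_\s$.
The functor $\Lambda$ is left exact. It is exact by~(L) and
the condition~(i$'$), applied to pullbacks of an admissible epimorphism.
The natural morphism $Y\to\Lambda\gamma^\pi Y$ is epic by~(ii$'$) and has
kernel~$\s Y$. So $\Lambda\gamma^\pi=\gamma$, and by the Yoneda lemma
\[
\Hom(\gamma^\pi X,T)=\Hom_\B(X,\Lambda T)=\Hom_{\B_\s}(\gamma X,\Lambda T).
\]
Lemma~\ref{lem-embedding} shows that $\Lambda\colon\G^\pi_\s\to\B_\s$ is
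an Ext-embedding.

The morphism $\gamma^\pi U\to(U,V)$ is an admissible epimorphism, and
$\gamma^\pi V(-1)$ maps onto its kernel by an admissible epimorphism, as
one sees by applying~$\eps$. Hence $\Lambda(U,V)=\coker a$. The morphism
$a$ is monic because $ba=\s$, so $\Lambda(U,V)\in\G_\s$.
\end{proof}

\subsection{The second and third Bockstein sequences}
Suppose that $\F$ has two commuting twists $(1)$ and $\{1\}$ and two
nonzero-dividing elements $\s\colon\Id\to(1)$ and $\t\colon\Id\to\{1\}$ of
its bigraded center. In this subsection the twists are omitted from
the notation.

Call $T\in\G_{\s\t}$ \emph{flat} if the periodic complex
\[
\dotsb\to T\xrightarrow{\ \s\ }T\xrightarrow{\ \t\ }T
\xrightarrow{\ \s\ }T\to\dotsb
\]
is exact in $\B$ and the objects $\eta_\s T=T/\s T$ and
$\eta_\t T=T/\t T$ have presentations. The objects $\gamma_{\s\t}X$ are
flat, and $\eta_\s\gamma_{\s\t}=\gamma_\s$, \
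$\eta_\t\gamma_{\s\t}=\gamma_\t$. A short exact sequence of exact
complexes induces short exact sequences of cocycles. Hence the flat
objects form a full subcategory $\G_{\s,\t}\subset\G_{\s\t}$ closed under
extensions, and the functors $\eta_\s\colon\G_{\s,\t}\to\G_\s$ and
$\eta_\t\colon\G_{\s,\t}\to\G_\t$ are exact.

\begin{thm}\label{thm-third}
\textup{(a)} The inclusion $\G_{\s,\t}\to\G_{\s\t}$ is an Ext-embedding.
For flat objects $T$, $T'$ there is a natural long exact sequence,
beginning with an injection,
\begin{multline*}
\dotsb\to\Ext^n_{\G_\t}(\eta_\t T,\eta_\t T')\to
\Ext^n_{\G_{\s,\t}}(T,T')\\
\to\Ext^n_{\G_\s}(\eta_\s T,\eta_\s T')\to
\Ext^{n+1}_{\G_\t}(\eta_\t T,\eta_\t T')\to\dotsb
\end{multline*}
with the multiplicative properties listed in \cite[Subsection~1.1]{PB}.

\textup{(b)} Let $\pi_\s$, $\pi_\t$, $\pi_{\s\t}$ be background functors,
and let $\ups_\s$, $\ups_\t$ be exact functors between their targets,
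commuting with the twists, such that $\pi_\s=\ups_\s\pi_{\s\t}$ and
$\pi_\t=\ups_\t\pi_{\s\t}$. Then all objects of $\G^\pi_{\s\t}$ are flat.
The functor $\eta_\s$ restricts to an exact functor
$\G^\pi_{\s\t}\to\G^\pi_\s$ with
$\eps_\s\eta_\s\simeq\ups_\s\eps_{\s\t}$, and similarly for~$\eta_\t$.
\end{thm}

For $T=\gamma_{\s\t}X$ and $T'=\gamma_{\s\t}Y$, part~(a) is the second
Bockstein sequence of~\cite{PB}. Part~(b) constructs the functors
postulated in \cite[Subsection~2.9]{PB}, and together with~(a) it gives
the third sequence.

\begin{proof}
(a) Let $T$ be flat and $B\to T$ an epimorphism in~$\B_{\s\t}$. Choose
presentations of $T$, $\eta_\s T$, and $\eta_\t T$ that lift to~$B$, and
let $U\to B$ be the sum of the liftings. By
Lemma~\ref{lem-presentations}(a), it induces presentations of all three
objects. The kernel $K$ of $\gamma_{\s\t}U\to T$ has an exact periodic
complex. The objects $K/\s K$ and $K/\t K$ are the kernels of
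$\gamma_\s U\to\eta_\s T$ and $\gamma_\t U\to\eta_\t T$. So $K$ is flat by
Subsection~\ref{ss-reduced}. Thus $\G_{\s,\t}\to\B_{\s\t}$
satisfies~(i$'$) and is an Ext-embedding.

Next we claim that, for $B\in\B_\s$, composition with $T\to\eta_\s T$ is
an isomorphism
\[
\Ext^n_{\B_\s}(\eta_\s T,B)\simeq\Ext^n_{\B_{\s\t}}(T,B).
\]
The category $\B_{\s\t}$ has enough injectives; let $Q$ be one of them.
For every flat $T$, the functor $\Hom(T,-)$ takes the complex
$Q\xrightarrow{\s}Q\xrightarrow{\t}Q\to\dotsb$ to a complex exact in
positive degrees. Taking $T=\gamma_{\s\t}X$ shows that it is a resolution
of~${}_\s Q$. Hence $\Ext^{>0}_{\B_{\s\t}}(T,{}_\s Q)=0$ for all flat~$T$,
and the claim follows as in Lemma~\ref{lem-rees}. The same holds
with $\t$ in place of~$\s$.

Now apply $\Ext^*_{\B_{\s\t}}(T,-)$ to the exact sequence
$0\to\eta_\t T'\xrightarrow{\s}T'\to\eta_\s T'\to0$. This is a short exact
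sequence of exact functors of~$T'$, so the multiplicative properties
follow as in Subsection~\ref{ss-first}.

(b) Let $T=\coker a$, where $a\colon V\to U$ and $b\colon U\to V$ define
an object of~$\G^\pi_{\s\t}$. Consider the endomorphisms
\[
D=\begin{pmatrix}\s&a\\ b&\t\end{pmatrix},\qquad
D'=\begin{pmatrix}\t&-a\\ -b&\s\end{pmatrix}
\]
of $U\oplus V$. This is the tensor product~\cite{Yo} of a matrix
factorization of $\s\t$ with one of $-\s\t$, so $DD'=D'D=0$. Apply $\pi_\s$
to this periodic complex. Since $\pi_\s(\s)=0$, the summands $U$ in
the source of $D$ and $V$ in its target form a subcomplex. Up to signs,
both this subcomplex and the quotient are the periodic complex of
$\pi_\s(a)$ and $\pi_\s(b)$, which is exact because
$\pi_\s=\ups_\s\pi_{\s\t}$. So the whole complex is exact. As $\pi_\s$ is
exact-conservative, the complex $(D,D')$ is exact in~$\F$.

Put $W=\im D=\ker D'\in\F$. Since $a$ is monic, the equation $\t u=av$
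implies $bu=\s v$. Therefore $W=\ker D'$ projects isomorphically onto
the subobject $\t^{-1}(aV)\subset U$ in~$\B$. On the other hand, $W=\im D$
projects onto $\s U+aV$. Consequently ${}_\t T=\s T$ and $T/\s T=U/W$.
By symmetry in $\s$ and~$\t$, the object $T$ is flat.

The projection $W\to U$ and the morphism $(\s,b)\colon U\to W$ form
a matrix factorization of~$\s$. Passing to cocycles in the above extension
of complexes, we get an exact sequence
\[
0\to\im\pi_\s(b)\to\pi_\s(W)\to\im\pi_\s(a)\to0.
\]
The morphism $\pi_\s(U)\to\pi_\s(W)$ is the composition of the natural
morphisms through $\im\pi_\s(b)$, and $\pi_\s(W)\to\pi_\s(U)$ is
the composition through $\im\pi_\s(a)$. So this matrix factorization is
an object of~$\G^\pi_\s$. Its image under $\eps_\s$ is
$\im\pi_\s(b)=\ups_\s\eps_{\s\t}(U,V)$. This identification is natural for
morphisms of diagrams, hence also for their fractions.
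\end{proof}

\section{Cohomology of Filtered Representations}

\subsection{The main hypothesis}
Let $k$ be a complete Noetherian commutative local ring and $I$
the injective hull of its residue field. Let $G$ be a profinite group,
$H\subset G$ a closed normal subgroup, and $c\colon G\to k^*$ a continuous
character. The twist by $c^i$ is denoted by $M\mapsto M(i)$. No relation
between $c$ and $H$ is assumed.

The exact category $\A=\A_k$ consists of direct sums of copies of $I$
with a discrete $k$-linear action of~$G$. The modules $I[G/U](i)$, for
open subgroups $U\supset H$, will be called \emph{basic}, and
$\E_i=\E_{k,i}$ is the category of their arbitrary direct sums.
The category $\F=\F_k$ consists of the objects $M\in\A$ with a finite
decreasing filtration $F$ such that $\gr^iM\in\E_i$ for all~$i$. A short
sequence with zero composition is exact in $\F$ if it is split exact on
each~$\gr^i$. We embed $\E_i$ into $\F$ in filtration degree~$i$.
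In~\cite{PB} these categories are denoted by $\A_k^{G\,+}$,
$\E_{k,i}^{G/H\,+}$, and $\F_k^{G\,+}$.

Let $X\in\E_i$ and $Y\in\E_j$. By \cite[Proposition~3.1(a,c)]{PB}:
\begin{itemize}
\item[(A)] $\Ext^n_\F(X,Y)=0$ for $n>j-i$;
\item[(B)] for $n=j-i\ge1$, every class in $\Ext^n_\F(X,Y)$ is a sum of
products of classes in groups $\Ext^1_\F(Z_m,Z_{m+1})$ with
$Z_m\in\E_m$.
\end{itemize}
For $1\le N\le\infty$, consider the condition
\begin{itemize}
\item[$(\mathrm M_N)$] for all $X\in\E_i$ and $Y\in\E_j$, the map
$\Ext^n_\F(X,Y)\to\Ext^n_\A(X,Y)$ is bijective for $n\le\min(N,j-i)$ and
injective for $n=N+1$.
\end{itemize}
The \emph{main hypothesis} is $(\mathrm M_\infty)$. For Artinian $k$, it
is equivalent to the same condition for the categories of modules of
finite rank \cite[Corollary~3.9]{PB}.

\subsection{The truncated cochain complex}
For $M\in\A$, the modules of locally constant functions
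$\Map(G^{n+1},M)$ form an injective resolution of $M$ in~$\A$. Thus
$\Ext^*_\A(X,M)$ is the cohomology of a complex with the terms
\[
C^n(X,M)=\Hom_k(X,\Map(G^n,M)).
\]
These functors are exact in $M$ and take direct sums in $X$ to products.
We denote the cocycles by $Z^n(X,M)$.

For $X\in\E_i$ and $M\in\F$, define a subcomplex of $C^\bullet(X,M)$ by
\[
D^n(X,M)=\{\,x\in C^n(X,F^{i+n}M)\mid dx\in C^{n+1}(X,F^{i+n+1}M)\,\}.
\]
By definition, there are exact sequences
\begin{equation}\label{eq-decalage}
0\to C^n(X,F^{i+n+1}M)\to D^n(X,M)\to Z^n(X,\gr^{i+n}M)\to0.
\end{equation}
Both outer terms are exact functors of $M\in\F$. For the right one, this
is because exact sequences in $\F$ split on $\gr^{i+n}$. Hence
$D^\bullet(X,-)$ is exact, and its cohomology groups $h^n(X,M)$ form
a $\delta$-functor on~$\F$. Inspection of the cocycles and coboundaries
gives
\begin{equation}\label{eq-image}
h^n(X,M)=\im\bigl(\Ext^n_\A(X,F^{i+n}M)\to\Ext^n_\A(X,F^{i+n-1}M)\bigr).
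\end{equation}
In particular, $h^0(X,M)=\Hom_\F(X,M)$. For $Y\in\E_j$, the group
$h^n(X,Y)$ equals $\Ext^n_\A(X,Y)$ if $n\le j-i$, and vanishes otherwise.

Lemma~\ref{lem-delta} provides maps
$\theta^n\colon\Ext^n_\F(X,M)\to h^n(X,M)$. By uniqueness, their
compositions with the maps $h^n(X,M)\to\Ext^n_\A(X,M)$ are induced by
the forgetful functor. In view of~(A) and the five lemma,
the condition $(\mathrm M_N)$ therefore says that, for all $i$, all
$X\in\E_i$, and all $M\in\F$, the map $\theta^n$ is bijective for $n\le N$
and injective for $n=N+1$.

\subsection{Saturated objects}
Call $J\in\F$ \emph{$a$-saturated} if $h^1(X,J)=0$ for all $X\in\E_i$ with
$i\ge a$. It suffices to test basic objects~$X$. The condition depends
only on $F^aJ$, and it holds when $F^{a+1}J=0$. The next construction
is that of injective objects in \cite[proof of Proposition~3.7]{PB}.

\begin{lem}\label{lem-saturated}
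\textup{(a)} If $M$ is $(a+1)$-saturated, there is an exact sequence
$0\to M\to J\to P\to0$ in $\F$ with $J$ $a$-saturated and $P\in\E_a$.
Consequently, every object of $\F$ has an admissible monomorphism into
an $a$-saturated one.

\textup{(b)} If $J$ is $a$-saturated and $L=F^aL\in\F$, then
$\Ext^n_\F(L,J)=0$ for all $n\ge1$.
\end{lem}

\begin{proof}
(a) Take one copy of each basic $X\in\E_a$ for each class in
$\Ext^1_\A(X,F^{a+1}M)$, and let $P$ be the direct sum. The tautological
class defines an extension $0\to F^{a+1}M\to E\to P\to0$. It is an exact
sequence in $\F$ if we put $F^aE=E$ and $F^{a+1}E=F^{a+1}M$. Let $J$ be
its pushout along $F^{a+1}M\to M$. Then $F^{a+1}J=F^{a+1}M$. For basic
$X\in\E_a$, every class in $\Ext^1_\A(X,F^{a+1}M)$ dies in~$E$, hence
in~$F^aJ$. By~\eqref{eq-image}, $J$ is $a$-saturated. The second assertion
follows by descending induction on~$a$.

(b) Since $\theta^1$ is injective, $\Ext^1_\F(X,J)=0$ for $X\in\E_i$,
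$i\ge a$. The case $n=1$ follows by filtering~$L$. For $n>1$, apply
the exact functor $F^a$ to a Yoneda extension of $L$ by~$J$. This shows
that its class factors through a group $\Ext^1_\F(L',J)$ with $L'=F^aL'$.
\end{proof}

By part~(a), the functor $h^1(X,-)$ is effaceable. So $\theta^1$ is always
bijective.

\begin{prop}\label{prop-vanishing}
The condition $(\mathrm M_N)$ holds if and only if $h^n(X,J)=0$ for
all~$i$, all $X\in\E_i$, all $i$-saturated $J$, and all $2\le n\le N$.
\end{prop}

\begin{proof}
If $(\mathrm M_N)$ holds, then $h^n(X,J)=\Ext^n_\F(X,J)=0$ by
Lemma~\ref{lem-saturated}(b). Conversely, the vanishing and
Lemma~\ref{lem-saturated}(a) make $h^n(X,-)$ effaceable for
$1\le n\le N$, and Lemma~\ref{lem-delta} applies.
\end{proof}

\section{Reduction of Coefficients in Artin--Tate Motives}

\subsection{Lifting the main hypothesis}
Let $s\in k$ be a noninvertible, nonzero-dividing element. Put
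$\bar k=k/s$, and write $\bar M={}_sM$ for the submodule of $M$ annihilated
by~$s$. This \emph{reduction} defines exact functors $\A_k\to\A_{\bar k}$
and $\F_k\to\F_{\bar k}$. Every object of $\E_{\bar k,i}$ is a reduction,
and every morphism between reductions of objects of $\E_{k,i}$ lifts
\cite[Lemma~3.4(b)]{PB}.

Let $X$, $M\in\A_k$. The module $X$ is $s$-divisible and is the union of
its submodules~${}_{s^r}X$, while $\Map(G^n,M)$ is an injective
$k$-module. Hence the sequences
\begin{equation}\label{eq-cochains}
0\to C^n(X,M)\xrightarrow{\ s\ }C^n(X,M)\to C^n(\bar X,\bar M)\to0
\end{equation}
are exact, and $C^n(X,M)=\varprojlim_rC^n(X,M)/s^r$. Consider
the condition
\begin{itemize}
\item[$(\mathrm S_n)$] the map
$\Ext^n_{\A_k}(X,Y)\to\Ext^n_{\A_{\bar k}}(\bar X,\bar Y)$ is surjective
for all $X\in\E_{k,i}$ and $Y\in\E_{k,i+n}$.
\end{itemize}
As just recalled, $(\mathrm S_0)$ always holds.

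\begin{lem}\label{lem-lifting}
Each of the following assertions, required for all $X\in\E_{k,i}$ and
$Y\in\E_{k,i+n}$, is equivalent to $(\mathrm S_n)$:

\textup{(a)} the map $Z^n(X,Y)\to Z^n(\bar X,\bar Y)$ is surjective;

\textup{(b)} the module $\Ext^{n+1}_{\A_k}(X,Y)$ has no $s$-torsion;

\textup{(c)} the maps
$\Ext^n_{\A_{k/s^{r+1}}}({}_{s^{r+1}}X,{}_{s^{r+1}}Y)\to
\Ext^n_{\A_{k/s^r}}({}_{s^r}X,{}_{s^r}Y)$ are surjective for all $r\ge1$.

In particular, $(\mathrm S_n)$ does not change when $s$ is replaced by
a power.
\end{lem}

\begin{proof}
The equivalence with (a) and~(b) follows from~\eqref{eq-cochains}.
Condition~(b) is the same for $s$ and for~$s^r$, so it implies~(c).
Given~(c), a cocycle modulo $s^r$ lifts to a cocycle modulo~$s^{r+1}$,
since coboundaries always lift. Passing to the limit gives~(a).
\end{proof}

\begin{prop}\label{prop-lifting}
Let $2\le N\le\infty$. Assume that $(\mathrm S_1)$ holds and that
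$\F_{\bar k}$ satisfies $(\mathrm M_N)$. Then

\textup{(a)} $(\mathrm S_n)$ holds for all $n\le N$;

\textup{(b)} $\F_k$ satisfies $(\mathrm M_N)$;

\textup{(c)} the reduction of an $a$-saturated object is $a$-saturated,
for every~$a$.
\end{prop}

\begin{proof}
(a) Let $X\in\E_{k,i}$, $Y\in\E_{k,i+n}$, and $1\le n\le N$. By
$(\mathrm M_N)$ and~(B), every class in
$\Ext^n_{\A_{\bar k}}(\bar X,\bar Y)$ is a sum of products of classes in
groups $\Ext^1_{\A_{\bar k}}(\bar Z_m,\bar Z_{m+1})$ with
$Z_m\in\E_{k,m}$. All the factors lift by $(\mathrm S_1)$.

(b,c) Let $X\in\E_{k,i}$ and $M\in\F_k$. By~\eqref{eq-decalage},
\eqref{eq-cochains}, and Lemma~\ref{lem-lifting}(a), the sequence
\[
0\to D^n(X,M)\xrightarrow{\ s\ }D^n(X,M)\to D^n(\bar X,\bar M)\to0
\]
is left exact for all $n$ and exact for $n\le N$. So for $n\le N$ there
are exact sequences
\begin{equation}\label{eq-bockstein}
h^n(X,M)\xrightarrow{\ s\ }h^n(X,M)\to h^n(\bar X,\bar M)\to h^{n+1}(X,M).
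\end{equation}

We will use Nakayama's lemma in the following form: if $s$ acts
surjectively on $h^n(X,M)$, where $n\ge1$, then $h^n(X,M)=0$. Indeed,
starting from a cocycle $z_0\in D^n(X,M)$, write successively
$z_r=dy_r+sz_{r+1}$ with cocycles $z_{r+1}\in D^n(X,M)$ and
$y_r\in D^{n-1}(X,M)$. The series $y=\sum s^ry_r$ converges in
$C^{n-1}(X,F^{i+n-1}M)$, and $dy=z_0$. This equation also shows that
$y\in D^{n-1}(X,M)$.

Now fix $J\in\F_k$. We prove the following assertion by descending
induction on~$i$.
\begin{quote}
If $J$ is $i$-saturated, then $\bar J$ is $i$-saturated, and $h^n(X,J)=0$
for all $X\in\E_{k,i}$ and $2\le n\le N$.
\end{quote}
It is clear when $F^iJ=0$. In general, let $J$ be $i$-saturated. By
the induction assumption, $\bar J$ is $(i+1)$-saturated.
Lemma~\ref{lem-saturated}(a) over $\bar k$ gives an exact sequence
\[
0\to\bar J\to J'\to P\to0
\]
with $J'$ $i$-saturated and $P\in\E_{\bar k,i}$. Let $2\le n\le N$. We
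have $h^n(\bar X,J')=0$ by Proposition~\ref{prop-vanishing} over~$\bar k$.
We have $h^{n-1}(\bar X,P)=0$ because $\bar X$ and $P$ lie in the same
filtration degree. Therefore $h^n(\bar X,\bar J)=0$.
By~\eqref{eq-bockstein} and Nakayama's lemma, $h^n(X,J)=0$.

In particular, both ends of the exact sequence
\[
h^1(X,J)\to h^1(\bar X,\bar J)\to h^2(X,J)
\]
vanish. Every object of $\E_{\bar k,i}$ has the form~$\bar X$, so $\bar J$
is $i$-saturated. This completes the induction and proves~(c). Part~(b)
follows by Proposition~\ref{prop-vanishing} over~$k$.
\end{proof}

\subsection{The comparison functor}
Let $\F_k/s$ be the reduction of $\F_k$ with respect to the background
functor of \cite[Subsection~3.4]{PB}, and $\gamma\colon\F_k\to\F_k/s$
the reduction functor. The comparison functor
$\kap\colon\F_k/s\to\F_{\bar k}$ takes a matrix factorization $(U,V)$ to
the image of $\bar U\to\bar V$. We use the following facts from that
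subsection. The functor $\kap$ is exact and fully faithful
\cite[Proposition~3.12]{PB}, and $\kap\gamma M=\bar M$. Every object of
$\F_k/s$ is a finitely iterated extension of objects $\gamma X$ with
$X\in\E_{k,i}$.

\begin{thm}\label{thm-comparison}
The following conditions are equivalent:

\textup{(a)} $\kap$ is an equivalence of exact categories;

\textup{(b)} the reduction of an $a$-saturated object is $a$-saturated,
for every~$a$;

\textup{(c)} the module $\Ext^2_{\A_k}(X,F^{i+1}J)$ has no $s$-torsion
whenever $X\in\E_{k,i}$ and $J\in\F_k$ is $i$-saturated.

In particular, if the comparison functor is an equivalence for one power
of~$s$, then it is an equivalence for all powers.
\end{thm}

\begin{proof}
Let $X\in\E_{k,i}$ and let $J$ be $i$-saturated. By
Lemma~\ref{lem-saturated}(b) and the first Bockstein sequence,
\begin{equation}\label{eq-acyclic}
\Ext^n_{\F_k/s}(\gamma X,\gamma J)=0\quad\text{for }n\ge1.
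\end{equation}
Under~(a), this gives
$h^1(\bar X,\bar J)=\Ext^1_{\F_{\bar k}}(\bar X,\bar J)=0$, proving~(b).

Assume~(b). Any $Y\in\F_k$ has a right resolution $J^\bullet$ by
$i$-saturated objects. By~\eqref{eq-acyclic}, the complex
$\Hom(\gamma X,\gamma J^\bullet)$ computes
$\Ext^*_{\F_k/s}(\gamma X,\gamma Y)$. By~(b) and
Lemma~\ref{lem-saturated}(b), the complex $\Hom(\bar X,\bar J^\bullet)$
computes $\Ext^*_{\F_{\bar k}}(\bar X,\bar Y)$. The two complexes coincide,
as $\kap$ is fully faithful. By the five lemma, $\kap$ is
an Ext-embedding. Its image is closed under extensions and contains all
the categories $\E_{\bar k,i}$, so (a) holds.

It remains to compare (b) and~(c). By~\eqref{eq-image}, the group
$h^1(X,J)$ is the cokernel of the boundary map
\[
\Hom_{\A_k}(X,\gr^iJ)\to\Ext^1_{\A_k}(X,F^{i+1}J),
\]
and similarly over~$\bar k$. Over $k$ this map is surjective, and its
source surjects onto $\Hom_{\A_{\bar k}}(\bar X,\gr^i\bar J)$. Hence
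$h^1(\bar X,\bar J)$ is the cokernel of
\[
\Ext^1_{\A_k}(X,F^{i+1}J)\to\Ext^1_{\A_{\bar k}}(\bar X,F^{i+1}\bar J).
\]
By~\eqref{eq-cochains}, this cokernel is the kernel of $s$ on
$\Ext^2_{\A_k}(X,F^{i+1}J)$. Finally, (c) is the same condition for all
powers of~$s$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm-main}
Let $k$ be a complete Noetherian commutative local ring and $s\in k$
a noninvertible, nonzero-dividing element. The following are equivalent:

\textup{(a)} $\F_k$ satisfies the main hypothesis, and $(\mathrm S_n)$
holds for all~$n$;

\textup{(b)} $\F_{k/s}$ satisfies the main hypothesis, and $(\mathrm S_1)$
holds.

Under these conditions, for every $r\ge1$ the category $\F_{k/s^r}$
satisfies the main hypothesis and the functor $\F_k/s^r\to\F_{k/s^r}$ is
an equivalence of exact categories.
\end{thm}

\begin{proof}
Condition~(b) implies~(a) by Proposition~\ref{prop-lifting} with
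$N=\infty$. The implication from (a) to~(b) is \cite[Theorem~3.15]{PB}.
In our terms it is seen as follows. By~\eqref{eq-bockstein}, one has
$h^n(\bar X,\bar J)=0$ for $n\ge1$, $X\in\E_{k,i}$, and $i$-saturated~$J$.
So for a resolution $J^\bullet$ of $Y\in\E_{k,j}$ by such objects,
$\bar J^\bullet$ computes both $\Ext^*_{\F_{\bar k}}(\bar X,\bar Y)$ and
$h^*(\bar X,\bar Y)$.

Condition~(a) is the same for all powers of~$s$ by
Lemma~\ref{lem-lifting}, hence so is~(b). The assertion about
the comparison functors follows from Proposition~\ref{prop-lifting}(c) and
Theorem~\ref{thm-comparison}.
\end{proof}

\begin{cor}\label{cor-conjectures}
Let $k$ be a complete discrete valuation ring with a uniformizer~$l$.
Assume that the maps
\[
\Ext^1_{\A_{k/l^{r+1}}}({}_{l^{r+1}}X,\,{}_{l^{r+1}}Y(1))\to
\Ext^1_{\A_{k/l^r}}({}_{l^r}X,\,{}_{l^r}Y(1))
\]
are surjective for all $r\ge1$ and all $X$, $Y\in\E_{k,0}$ of finite rank.

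\textup{(a)} If $\F_{k/l}$ satisfies $(\mathrm M_2)$, then all
the comparison functors $\F_k/l^r\to\F_{k/l^r}$ are equivalences of exact
categories.

\textup{(b)} If one of the categories $\F_{k/l^r}$, $r\ge1$, satisfies
the main hypothesis, then all of them do, and so does~$\F_k$. For
the rings $k/l^r$, one may equally use the categories of modules of finite
rank.

In particular, Conjectures~3.16 and~3.17 of~\cite{PB} are true.
\end{cor}

\begin{proof}
Over the Artinian rings $k/l^r$, the groups $\Ext_\A$ take direct sums in
the first argument to products. When the first argument has finite rank,
they preserve direct sums in the second one, and for modules of finite rank
they agree with the groups in the finite rank category
\cite[Lemma~3.6]{PB}. So the surjectivity holds for all
$X$, $Y\in\E_{k,0}$, and Lemma~\ref{lem-lifting} gives $(\mathrm S_1)$ for
every power of~$l$. Part~(a) follows from
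Proposition~\ref{prop-lifting}(c) with $N=2$ and
Theorem~\ref{thm-comparison}. Part~(b) follows from Theorem~\ref{thm-main}
with $s=l^r$ and \cite[Corollary~3.9]{PB}.
\end{proof}

\subsection{Examples}
In these examples $k=\Z_l$, \ $s=l$, \ $H=G$, and $c=1$. The objects of
$\E_i$ are then trivial modules. As in the last proof, $(\mathrm S_n)$
holds if and only if the continuous cohomology group $H^{n+1}(G,\Z_l)$ is
torsion-free.

\begin{ex}
The lifting assumption cannot be omitted. Let $l=2$ and $G=\Z/2$.
The algebra $H^*(G,\Z/2)$ is polynomial, hence Koszul, so $\F_{\Z/2}$
satisfies the main hypothesis \cite[Lemma~3.10]{PB}. The generator of
$H^1(G,\Z/4)$ takes values in $2\Z/4$ and has zero square, whereas
$H^2(G,\Z/4)\ne0$. By~(B), the main hypothesis fails for~$\F_{\Z/4}$.
For the necessity of lifting in the first conjecture, see
\cite[Example~3.13]{PB}.
\end{ex}

\begin{ex}
The conditions $(\mathrm S_n)$ alone do not make $\kap$ an equivalence.
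Let
\[
A=\Z_l[t]\big/\bigl((t-1)((t-1)^2-lt)\bigr),\qquad G=A\rtimes\Z_l,
\]
where a generator of $\Z_l$ acts by~$t$. This is a pro-$l$-group, as $t$
is unipotent modulo~$l$. The module $A$ has rank~$3$ and $\det t=1$, so
the groups $H^n(A,\Z_l)$ for $n=0,1,2,3$ are $\Z_l$, $A^\vee$, $A$,
$\Z_l$. Since $A/(t-1)A=\Z_l$, the operator $t-1$ has torsion-free
cokernel on each of them. By the Hochschild--Serre sequence,
$H^*(G,\Z_l)$ is torsion-free, and all the conditions $(\mathrm S_n)$
hold.

The image of $G$ in the automorphism group of any $M\in\F_{\Z_l}$ consists
of filtered unipotent operators, so it is nilpotent and torsion-free.
The subgroups $(t-1)^{2m+1}A=l^m(t-1)A$ are terms of the lower central
series of~$G$. Hence $(t-1)A$ acts trivially on~$M$. It therefore acts
trivially on every object in the image of~$\kap$, these being submodules
of such modules~$M$. But it acts nontrivially on $A/lA\oplus\Z/l$ under
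the action $(a,j)(x,y)=(t^jx+ya,\,y)$. This finite module has a filtration
with trivial quotients, so it defines an object of $\F_{\Z/l}$ outside
the image of~$\kap$.
\end{ex}

\begin{ex}
On the other hand, even $(\mathrm M_2)$ is not necessary for $\kap$ to be
an equivalence. Let $l$ be odd and $G=\Z_l^2\rtimes\{\pm1\}$. This group
has no nontrivial pro-$l$-quotients, so it acts trivially on all
the objects of $\F_{\Z_l}$ and~$\F_{\Z/l}$. These exact categories are
split, and $\kap$ is an equivalence. The cohomology $H^*(G,\Z_l)$ is
$\Z_l$ in degrees $0$ and $2$ and zero otherwise. So all the conditions
$(\mathrm S_n)$ hold, while $(\mathrm M_2)$ fails modulo~$l$.
\end{ex}

\subsection{Absolute Galois groups}
Let $K$ be a field of characteristic different from~$l$ and $K'/K$
a Galois extension. Take $k=\Z_l$, the absolute Galois groups $G=G_K$ and
$H=G_{K'}$, and the cyclotomic character~$c$. The main hypothesis for
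$\F_{\Z/l^r}$ is then the silly filtration conjecture for the Artin--Tate
motives over $K$ split by~$K'$, with coefficients~$\Z/l^r$
\cite[Conjecture~9.2]{PA}, \cite[Subsection~3.4]{PB}. It says that
the triangulated category of these motives is the bounded derived category
of the finite rank part of~$\F_{\Z/l^r}$.

\begin{cor}\label{cor-fields}
The silly filtration conjecture for $K'/K$ with coefficients $\Z/l^r$
is equivalent to the same conjecture with coefficients~$\Z/l$. When it
holds, all the comparison functors are equivalences. If $K'$ contains
a primitive $l$-th root of unity, the conjecture for any $r$ is equivalent
to Koszulity of the big graded ring of diagonal cohomology modulo~$l$.
\end{cor}

\begin{proof}
By Shapiro's lemma and Kummer theory, the maps in
Corollary~\ref{cor-conjectures} are direct sums of surjections
$L^*/l^{r+1}\to L^*/l^r$ for finite extensions $L/K$. The last assertion
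follows from the case $r=1$, which is \cite[Lemma~3.10]{PB}.
\end{proof}

For $K'=K$ containing a primitive $l$-th root of unity, the ring in
question is the Milnor K-theory of $K$ modulo~$l$ \cite{Vo}. It is Koszul
for local and global fields~\cite{PN}. So the conjecture holds for Tate
motives over such fields with all the coefficients $\Z/l^r$, for instance
over $\Q$ with coefficients~$\Z/2^r$. For the category of all Artin--Tate
motives, the criterion of Proposition~\ref{prop-vanishing} can be checked
directly, with no roots of unity.

\begin{thm}\label{thm-dimension-two}
Let $K'$ be the separable closure of~$K$. Assume that $\cd_lK\le2$, or that
$l=2$ and $\cd_2K(\sqrt{-1})\le2$. Then the main hypothesis holds for
$\F_{\Z_l}$ and for all the categories $\F_{\Z/l^r}$, and all
the comparison functors are equivalences.
\end{thm}

\begin{proof}
By Corollary~\ref{cor-conjectures}, it suffices to prove the main
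hypothesis over~$\Z/l$. We work with these coefficients and will prove
the following claim.
\begin{itemize}
\item[$(\dagger)$] If $X\in\E_i$ is basic, $N\in\A$, and $n\ge2$, then
every class $\xi\in\Ext^n_\A(X,N)$ is a product $\zeta\beta$ with
$\beta\in\Ext^1_\A(X,P)$, \ $\zeta\in\Ext^{n-1}_\A(P,N)$, and
$P\in\E_{i+1}$.
\end{itemize}
Granting this, we show by induction on $n\ge1$ that $h^n(X,J)=0$ for
all~$i$, all $X\in\E_i$, and all $i$-saturated~$J$. The case $n=1$ is
the definition. For $n\ge2$, we may take $X$ basic and apply $(\dagger)$
to $N=F^{i+n}J$. Since $h^{n-1}(P,J)=0$, the class $\zeta$ dies in
$F^{i+n-1}J$ by~\eqref{eq-image}. Then so does~$\xi$, and $h^n(X,J)=0$.
Proposition~\ref{prop-vanishing} now gives the main hypothesis.

To prove $(\dagger)$, we may assume that $i=0$ and $N$ is finite. We call
the situation \emph{real} if $\cd_lK>2$. In that case $l=2$, and
$G'=G_{K(\sqrt{-1})}$ has index~$2$ in~$G$. Let $\rho\in H^1(G,\Z/2)$ be
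the class of~$-1$. For any $E\in\A$, the exact sequence
$0\to E\to E[G/G']\to E\to0$ shows that multiplication by $\rho$ from
$H^m(G,E)$ to $H^{m+1}(G,E)$ is surjective for $m\ge2$ and injective for
$m\ge3$. This proves $(\dagger)$ for $n\ge3$ in the real case, with
$P=X(1)$. Otherwise $\xi=0$ for $n\ge3$.

Let $n=2$. Suppose that $G$ acts on $N(-2)$ through a finite
quotient~$\Gamma$. Let $Y(-2)$ be the direct sum, over all subgroups
$\Delta\subset\Gamma$, of the modules induced from the trivial
$\Delta$-modules $N(-2)^\Delta$. Then $Y\in\E_2$, and the natural map
$Y(-2)\to N(-2)$ is surjective on the invariants of every subgroup. Let
$N'$ be the kernel of $Y\to N$. The obstruction to lifting $\xi$ to $Y$ is
a class
\[
\omega\in\Ext^3_\A(X,N')=H^3(G,\Hom_{\Z/l}(X,N')).
\]
We claim that $\omega=0$, which needs proof only in the real case.

Over a subgroup of order~$2$, the module $N$ is a sum of trivial and free
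modules. So $Y\to N$ splits over it, and $\omega$ restricts to zero on it.
We conclude by a classical argument (cf.~\cite{Sch}). If $\omega\ne0$,
then $\rho^m\omega\ne0$ for all~$m$. By Zorn's lemma and continuity of
cohomology, there is a minimal closed subgroup $V\subset G$ on which no
$\rho^m\omega$ vanishes. It is a pro-$2$-group, since restriction to
a Sylow subgroup is injective. Suppose that $\alpha\in H^1(V,\Z/2)$ is
different from $0$ and~$\rho$. For large $m$, the class $\rho^m\omega$
vanishes on the kernels of $\alpha$ and $\alpha+\rho$, so on $V$ it is
divisible by each of these two classes. The identity
$\alpha(\alpha+\rho)=0$ holds in Galois cohomology. Hence both classes
annihilate $\rho^m\omega$, and so does their sum~$\rho$, a contradiction.
Thus $V$ is procyclic. Having nonzero cohomology in degree~$3$, it is
finite, hence of order~$2$ by the Artin--Schreier theorem. This is again
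a contradiction, so $\omega=0$.

We may therefore assume that $N=Y\in\E_2$. The module $\Hom_{\Z/l}(X,Y)$
is a direct sum of modules $Z(2)$ with $Z=\Z/l[G/U]$. By Shapiro's lemma,
$\xi$ is a sum of compositions
\[
X\to Z\to Z(2)[2]\to Y[2],
\]
in which the outer arrows come from morphisms of modules and the middle
one is induced from a class in $H^2(U,\mu_l^{\otimes2})$. By
the Merkurjev--Suslin theorem~\cite{MS}, this class is a sum of products
of classes in $H^1(U,\mu_l)$. So $\xi$ factors through $P[1]$, where $P$
is a finite direct sum of modules $Z(1)\in\E_1$. This proves~$(\dagger)$.
\end{proof}

The theorem applies to all local and global fields of characteristic
different from~$l$, and to function fields of surfaces over algebraically
closed or real closed fields of such characteristic. For an arbitrary
field, Corollary~\ref{cor-fields} leaves only the case of prime
coefficients, which is not settled here.

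\end{document}
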